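\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\lm}{\mathrm{lm}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lex}{\mathrm{lex}}

\title{Double cosets, Gr\"obner bases and Pattern Avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

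\begin{document}

\begin{abstract}
We give a short and self-contained proof of Khoroshkin's algebraic form of the Backelin--West--Xin theorem: for any set $\cW$ of permutations, the antisymmetrizers with tails $e_k\oplus\tau$, $\tau\in\cW$, are a Gr\"obner basis in the free commutative bishuffle algebra, both for the lexicographic ordering and for the opposite one. The multiples of the generators are signed sums over cosets in the symmetric group. We compare two such sums by cutting a double coset into cosets in two ways, and a counting argument shows that two comparisons always suffice. The proof handles both orderings at once and works over any commutative ring. It uses no determinantal varieties, no tableaux and no known Wilf equivalence.
\end{abstract}

\maketitle

{\small
\tableofcontents
}
\setcounter{section}{-1}

\section{Introduction}

The purpose of this note is to prove the main theorem of Khoroshkin's paper \cite{Kh} on pattern avoidance by a direct argument in the symmetric group.

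A permutation $w$ \emph{contains} a permutation $p$ if some subsequence of $w$ is in the same relative order as $p$, and \emph{avoids} $p$ if there is no such subsequence. We write $\Av_N(P)$ for the set of elements of $\bS_N$ that avoid every member of a set $P$. Khoroshkin makes $\cS=\bigoplus_N\kk\bS_N$ into an algebra, the free commutative bishuffle algebra on one generator, in which $p$ divides $w$ exactly when $w$ contains $p$. An ideal of $\cS$ with two different sets of leading monomials then gives two sets of patterns with the same numbers of avoiders.

For $\sigma\in\bS_k$ and $\tau\in\bS_t$, let $\sigma\oplus\tau$ be the word $\sigma$ followed by the word $\tau$ with all letters increased by $k$. We extend $\oplus$ linearly, put $g\oplus\cW=\{g\oplus\tau:\tau\in\cW\}$, and consider $e_k=\sum_{\sigma\in\bS_k}\sgn(\sigma)\,\sigma$ and $s_k=\sum_{\sigma\in\bS_k}\sigma$. The set $\cW$ may be infinite and may contain the empty permutation. The following is \cite[Theorem~6.1]{Kh}, where $\kk$ is a field of characteristic zero. Here $\kk$ is any nonzero commutative ring.

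\begin{introtheorem}[proved in Section~\ref{sec:proof}]\label{thm:main}
Let $k\ge1$ and let $\cW$ be a nonempty set of permutations. The set $e_k\oplus\cW$ is a Gr\"obner basis of the ideal $(e_k\oplus\cW)$ for the lexicographic ordering $<_\lex$, with leading monomials $k\cdots21\oplus\cW$, and for the opposite ordering $<^c_\lex$, with leading monomials $12\cdots k\oplus\cW$. The same holds with $s_k$ in place of $e_k$.
\end{introtheorem}

\begin{introcorollary}\label{cor:main}
For every $N$, each of the sets $\Av_N(k\cdots21\oplus\cW)$ and $\Av_N(12\cdots k\oplus\cW)$ is a basis of $\bigl(\cS/(e_k\oplus\cW)\bigr)(N)$. In particular, they have the same cardinality.
\end{introcorollary}

The equality of cardinalities is due to Backelin, West and Xin \cite{BWX}, following Babson and West \cite{BW}; see \cite{BHKZ} for sets of tails and \cite{Kr} for a proof by growth diagrams. When the only tail is the empty one, the bases were found by Raghavan, Samuel and Subrahmanyam \cite{RSS}, and elementary proofs were given by Donkin \cite{Do} and Grinberg \cite{Gr}.

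The proof in \cite{Kh} has three stages. The quotient is split into summands indexed by classes of permutations, and each summand is identified with a weight space of a ladder determinantal ring. Next, the ladder ideal is identified with the ideal of a vexillary matrix Schubert variety, using Fulton's essential set \cite{Fu}. Finally, the two Gr\"obner bases come from two different theorems, those of Knutson and Miller \cite{KM} and of Knutson, Miller and Yong \cite{KMY}. Gr\"obner bases of ladder ideals can also be obtained by liaison \cite{GMN}.

We need none of these stages. The ideal is spanned by signed sums over certain cosets $w\bS_A$, which we call \emph{blocks}, and we must show that two blocks $w\bS_A$ and $w\bS_B$ with the same largest element $w$ have the same sum modulo smaller blocks. The double coset $w\bS_B\bS_A$ can be cut into cosets in two ways, and this settles the matter when $w$ is its largest element and the pieces are blocks (Lemma~\ref{lem:double}). In general we exchange the offending positions between $A$ and $B$. One of the two new sets has at least $k$ elements, and any $k$ of them give a block that can be compared with both given ones (Lemma~\ref{lem:exchange}).

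Two ingredients have earlier sources. Lemma~\ref{lem:witness} is one half of the observation on which the reduction to Ferrers boards rests in \cite{BW,BWX} and \cite[\S6.2]{Kh}. Lemma~\ref{lem:double} is a multilinear version of the treatment of S-polynomials of minors by Illian and Li \cite{IL}, who develop an idea of Narasimhan \cite{Na} and of Caniglia, Guccione and Guccione \cite{CGG}. Their argument for diagonal term orders is the closest earlier work: it has a double sum over two symmetric groups, configurations called violations, and chains of intermediate minors. What we add is the one-step exchange of Lemma~\ref{lem:exchange}. It keeps track of corners, and this allows us to treat the tails directly and the two orderings together. For the empty tail we obtain the direct proof by S-polynomials requested in \cite[\S4.5]{Kh}.

No result from the literature is used in the proof. The Noetherianity theorem of \cite{Kh} is independent of Theorem~\ref{thm:main}, and we do not discuss it.

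\subsection{Organization of the paper}
Section~\ref{sec:defs} gives the definitions. Section~\ref{sec:blocks} describes the ideal in terms of blocks. Section~\ref{sec:GB} contains the two main lemmas and the proof of Theorem~\ref{thm:main}.

\section{Ideals of the free commutative bishuffle algebra}\label{sec:defs}

Permutations are maps from positions to values, and $(uv)(j)=u(v(j))$. For $A\subset[N]=\{1,\dots,N\}$, the subgroup $\bS_A\subset\bS_N$ consists of the permutations fixing every element outside $A$.

\subsection{Substitutions}
Let $w\in\bS_N$, let $L\subset[N]$ have $m$ elements, and let $\sigma\in\bS_m$. Rearranging the values of $w$ at the positions $L$ into the pattern $\sigma$ gives a permutation $w_{L\leftarrow\sigma}$. For $g=\sum c_\sigma\sigma\in\kk\bS_m$ put $g[w,L]=\sum c_\sigma w_{L\leftarrow\sigma}$. These elements are the bishuffle products of $g$ with permutations \cite[\S1.4]{Kh}. Thus the \emph{ideal} $(G)$ generated by a set $G$ of homogeneous elements has the components
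\[
(G)(N)=\operatorname{span}\{\,g[w,L] : g\in G,\ w\in\bS_N,\ L\subset[N]\,\},
\]
where $|L|=m$ for $g\in\kk\bS_m$. The reader may take this as the definition.

\subsection{The two orderings}
From now on, $\prec$ is either the usual order on the values or its opposite. For $v,w\in\bS_N$ we write $v<w$ if $v(j)\prec w(j)$ at the first position $j$ where they differ. The two choices of $\prec$ give the orderings $<_\lex$ and $<^c_\lex$. All other comparisons of integers, including $\max$, refer to the usual order.

The \emph{leading monomial} $\lm(f)$ of $0\ne f\in\kk\bS_N$ is the largest permutation occurring in $f$. A set $G$ is a \emph{Gr\"obner basis} of $(G)$ if, for every $N$ and every $0\ne f\in(G)(N)$, the permutation $\lm(f)$ contains $\lm(g)$ for some $g\in G$.

We fix $k$, $\cW$ and $N$, and put $\cI=(e_k\oplus\cW)(N)$. Let $p\in\bS_k$ be the permutation that decreases for $\prec$. It is $k\cdots21$ for $<_\lex$ and $12\cdots k$ for $<^c_\lex$, and $\lm(e_k\oplus\tau)=p\oplus\tau$.

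\section{Witnesses and blocks}\label{sec:blocks}

\subsection{The board of a permutation}
We draw $w\in\bS_N$ as the set of \emph{points} $(w(j),j)$ in the grid $[N]\times[N]$, and order the cells of the grid by $(r,c)\le(r',c')$ if $r\le r'$ and $c\le c'$. As in \cite{Kh}, a \emph{witness} of the cell $(r,c)$ is a set of points of $w$, all with $w(j)>r$ and $j>c$, that form a pattern from $\cW$. The \emph{board} $\lambda(w)$ is the set of cells that have a witness. It is a lower set for $\le$.

\begin{lemma}\label{lem:witness}
If every point of $w$ outside $\lambda(w)$ is also a point of $v\in\bS_N$, then $\lambda(w)\subset\lambda(v)$.
\end{lemma}

\begin{proof}
A witness of a maximal cell of $\lambda(w)$ lies outside $\lambda(w)$, so it is also a witness in $v$. Thus the lower set $\lambda(v)$ contains all maximal cells of $\lambda(w)$.
\end{proof}

\subsection{Blocks}
For nonempty sets of positions $A$ and $B$ put
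\[
c_w(A,B)=\bigl(\max w(B),\ \max A\bigr).
\]
The cell $c_w(A)=c_w(A,A)$ is the \emph{corner} of $A$ in $w$. For $D\subset\bS_N$ put $[D]=\sum_{v\in D}\sgn(v)\,v$.

\begin{definition}
A $k$-element set $A\subset[N]$ is \emph{active} in $w$ if $c_w(A)\in\lambda(w)$. In this case the coset $w\bS_A$ is called a \emph{block}. A \emph{rise} of $w$ is a pair of positions $(i,j)$ with $i<j$ and $w(i)\prec w(j)$. A \emph{chain} of $w$ is a $k$-element set of positions containing no rise.
\end{definition}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item The sums $[K]$, where $K$ runs over the blocks, span $\cI$.
\item The blocks with largest element $w$ are the cosets $w\bS_A$, where $A$ is an active chain of $w$. Such a chain exists if and only if $w$ contains a pattern from $p\oplus\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, consider an element $(e_k\oplus\tau)[w,L]$ with $\tau\in\cW$. Let $A$ consist of the first $k$ positions of $L$, and put $u=w_{L\leftarrow\id\oplus\tau}$. The element equals $\pm[u\bS_A]$, and the points of $u$ at the positions $L\setminus A$ are a witness of $c_u(A)$. Conversely, if $c_w(A)$ has a witness with pattern $\tau$ at the positions $Q$, then $[w\bS_A]=\pm(e_k\oplus\tau)[w,A\cup Q]$.

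Second, the corner of $A$ and its witnesses are the same for all elements of a coset of $\bS_A$. The largest element of the coset is the one for which $A$ is a chain. An occurrence of $p\oplus\tau$ is a chain together with a witness of its corner having the pattern $\tau$.
\end{proof}

\section{Gr\"obner bases from double cosets}\label{sec:GB}

Fix $w\in\bS_N$; rises and chains are those of $w$. Let $\cI_{<w}$ be the span of the sums $[K]$ over the blocks $K$ whose elements are all smaller than $w$. We write $\equiv$ for congruence modulo $\cI_{<w}$.

\subsection{Cutting a double coset in two ways}

\begin{definition}
Let $A$ and $B$ be active chains. A \emph{violation} of the ordered pair $(A,B)$ is a rise $(a,b)$ with $a\in A$ and $b\in B$ such that $a<s$ for some $s\in A\cap B$. The pair $(A,B)$ is \emph{good} if it has no violation and $c_w(A,B)\in\lambda(w)$.
\end{definition}

\begin{lemma}\label{lem:double}
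If $(A,B)$ is good, then $[w\bS_A]\equiv[w\bS_B]$.
\end{lemma}

\begin{proof}
Let $D=w\bS_B\bS_A=\bS_{w(B)}\,w\,\bS_A$. This set is partitioned into cosets $v\bS_A$, and also into cosets $\bS_{w(B)}v=v\bS_{B_v}$, where $v\in D$ and $B_v=v^{-1}(w(B))$.

First, all these cosets are blocks. Every $v\in D$ agrees with $w$ outside $A\cup B$, and the points of $w$ at the positions $A\cup B$ lie in $\lambda(w)$, because $A$ and $B$ are active. So $\lambda(w)\subset\lambda(v)$ by Lemma~\ref{lem:witness}. Since $v(A)\subset w(A)\cup w(B)$, the corner $c_v(A)$ is at most $c_w(A)$ or at most $c_w(A,B)$. Since $B_v\subset A\cup B$, the corner $c_v(B_v)$ is at most $c_w(B)$ or at most $c_w(A,B)$. Hence both corners lie in $\lambda(w)\subset\lambda(v)$.

Second, $w$ is the largest element of $D$. Suppose that $w\pi>w$, where $\pi=\beta\alpha$ with $\beta\in\bS_B$ and $\alpha\in\bS_A$. Let $j$ be the first position moved by $\pi$. Then $(j,\pi(j))$ is a rise in $A\cup B$, so one of its entries is in $A\setminus B$ and the other is in $B\setminus A$. As $\pi$ maps $B\setminus A$ into $B$, we must have $j\in A\setminus B$ and $\pi(j)\in B$. Now
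\[
\pi(A)\cap B=\beta(A)\cap B=\beta(A\cap B),
\]
so $\pi$ sends exactly $|A\cap B|$ elements of $A$ into $B$. One of them is $j\notin A\cap B$, and therefore some $s\in A\cap B$ is sent outside $B$. This $s$ is moved by $\pi$, so $j<s$. Thus $(j,\pi(j))$ is a violation, a contradiction.

Finally, in each of the two partitions one block contains $w$, and the other blocks consist of smaller permutations. Hence $[w\bS_A]\equiv[D]\equiv[w\bS_B]$.
\end{proof}

\begin{example}
Take $k=2$, the empty tail, the ordering $<_\lex$ and $w=321$, with $A=\{1,2\}$ and $B=\{2,3\}$. Then $D=\{321,231,312,132\}$, and its two partitions give
\[
(321-231)-(312-132)=(321-312)-(231-132).
\]
\end{example}

\subsection{The exchange}

\begin{lemma}\label{lem:exchange}
For any two active chains $A$ and $B$ there is an active chain $C$ such that either $(C,A)$ and $(C,B)$ are both good, or $(A,C)$ and $(B,C)$ are both good.
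\end{lemma}

\begin{proof}
The statement is symmetric in $A$ and $B$, so we may assume that $\max w(B)\le\max w(A)$. Put $s=\max(A\cap B)$, with $s=0$ if $A$ and $B$ are disjoint. Let $X\subset A\setminus B$ be the set of first entries, and $Y\subset B\setminus A$ the set of second entries, of the violations of $(A,B)$. Every violation $(a,b)$ satisfies
\begin{equation}\label{eq:violation}
w(s)\prec w(a)\prec w(b)\qquad\text{and}\qquad a<b<s,
\end{equation}
because $a$ and $s$ lie in the chain $A$, while $b$ and $s$ lie in the chain $B$. Moreover,
\begin{equation}\label{eq:norise}
\text{no rise in $A\cup B$ starts in $Y$ or ends in $X$.}
\end{equation}
Otherwise there would be three positions in $A\cup B$ any two of which form a rise, and two of them would lie in the same chain.

First, suppose that $|X|\le|Y|$, and let $C$ be any $k$-element subset of $(A\setminus X)\cup Y$. Consider a rise $(i,j)$ with $i\in C$ and $j\in A\cup B$. By \eqref{eq:norise} we have $i\in A\setminus X$, so $j\in B\setminus A$, and $i\ge s$ since the rise is not a violation of $(A,B)$. By \eqref{eq:violation}, $j\notin Y$ and $\,C\cap B\subset[s]$. So $j\notin A\cup C$, and $i$ is smaller than no element of $C\cap B$. Hence $C$ is a chain, and neither $(C,A)$ nor $(C,B)$ has a violation.

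In this case $\max C\le\max A$ by \eqref{eq:violation}, and $\max w(A\cup B)=\max w(A)$. So the cells $c_w(C)$, $c_w(C,A)$ and $c_w(C,B)$ are at most $c_w(A)$. Thus $C$ is active, and $(C,A)$ and $(C,B)$ are good.

Second, suppose that $|X|>|Y|$, and let $C$ be any $k$-element subset of $(B\setminus Y)\cup X$. Consider a rise $(i,j)$ with $i\in A\cup B$ and $j\in C$. By \eqref{eq:norise} we have $j\in B\setminus Y$, so $i\in A\setminus B$, and again $i\ge s$. By \eqref{eq:violation}, $i\notin X$ and $A\cap C\subset[s]$. So $i\notin B\cup C$, and $i$ is smaller than no element of $A\cap C$. Hence $C$ is a chain, and neither $(B,C)$ nor $(A,C)$ has a violation.

In this case \eqref{eq:violation} shows that every $a\in X$ precedes $s\in B$, and that $w(a)$ lies between two elements of $w(B)$. So $\max C\le\max B$ and $\max w(C)\le\max w(B)\le\max w(A)$. The cells $c_w(C)$ and $c_w(B,C)$ are therefore at most $c_w(B)$, and $c_w(A,C)$ is at most $c_w(A)$. Thus $C$ is active, and $(A,C)$ and $(B,C)$ are good.
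\end{proof}

\begin{example}
Take $k=3$, the empty tail, the ordering $<_\lex$ and $w=52431$, with $A=\{1,2,5\}$ and $B=\{3,4,5\}$. The pair $(A,B)$ has the violations $(2,3)$ and $(2,4)$, and indeed $w\bS_B\bS_A$ contains $54132>w$. Here $X=\{2\}$ and $Y=\{3,4\}$, so $C$ can be any three of the positions $1,3,4,5$, which carry the values $5,4,3,1$.
\end{example}

\subsection{The Gr\"obner bases}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\ne f\in\cI$. By Lemma~\ref{lem:blocks}(1), $f$ is a linear combination of sums over blocks. Choose such an expression in which the largest permutation $w$ belonging to any of the blocks is as small as possible. By Lemma~\ref{lem:blocks}(2), the blocks of this expression that contain $w$ have the form $w\bS_A$ with $A$ an active chain of $w$. By Lemmas~\ref{lem:exchange} and~\ref{lem:double}, their sums are all congruent modulo $\cI_{<w}$. Hence
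\[
f=\gamma\,[w\bS_A]+h,\qquad \gamma\in\kk,\quad h\in\cI_{<w},
\]
for one such $A$, and $\gamma\ne0$ by the minimality of $w$. So $\lm(f)=w$, and $w$ contains a pattern from $p\oplus\cW$ by Lemma~\ref{lem:blocks}(2).

This holds for both choices of $\prec$. For $s_k\oplus\cW$ the proof is the same, with $[D]=\sum_{v\in D}v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:blocks}, a permutation containing a pattern from $p\oplus\cW$ is the largest element of a block, so modulo $\cI$ it is a combination of smaller permutations. By induction, $\Av_N(p\oplus\cW)$ spans $\kk\bS_N/\cI$. By Theorem~\ref{thm:main}, no nonzero combination of elements of $\Av_N(p\oplus\cW)$ lies in $\cI$. So this set is a basis, for both choices of $p$. Taking $\kk=\mathbb Q$ gives the equality of cardinalities.
\end{proof}

\begin{remark}
The argument also proves the shape-Wilf equivalence of $12\cdots k$ and $k\cdots21$ \cite{BWX}. Fix a lower set $\lambda\subset[N]\times[N]$, keep only its \emph{transversals}, that is, the permutations with all points in $\lambda$, and replace every $\lambda(w)$ by $\lambda$. Blocks then consist of transversals, and Lemma~\ref{lem:witness} is not needed. In Lemma~\ref{lem:double}, the bound on $c_v(A)$ for $v\in w\bS_B$ shows that $D$ consists of transversals. The rest is unchanged. So for either choice of $\prec$, the transversals having no chain with corner in $\lambda$ form a basis of the span of all transversals modulo the sums over blocks.
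\end{remark}

\end{document}
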